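\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M_\nu}
\newcommand{\TT}{\mathcal T_\nu}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Relaxation and blow-up for the ellipsoidal BGK model]{Ellipsoidal BGK model: relaxation of weak perturbations and finite time blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ellipsoidal BGK model with collision frequency $\rho T/(1-\nu)$ is known to relax to equilibrium if $-1/2<\nu<1$ and the initial datum is close to a global Maxwellian in a high order Sobolev norm. We prove global existence and exponential relaxation on the torus in the whole range $-1/2\le\nu<1$, for data that are bounded by $K\br v^{-q}$, with $q>5$ and $K$ arbitrary, and are close to the Maxwellian only in the weak topology. Vacuum is allowed, and the relative entropy need not be small. We then show that global regularity for all data is false. For every $\nu$, including the classical BGK case $\nu=0$, there are smooth positive data with arbitrarily small relative entropy whose density and temperature blow up in finite time.
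\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Relaxation models are the usual substitute for the Boltzmann equation in computations of rarefied gases. The simplest of them, the BGK model \cite{BGK}, has Prandtl number $1$. Holway's ellipsoidal BGK model (ES-BGK model) \cite{Holway} contains a parameter by which this number can be adjusted:
\begin{equation}\label{ES}
\partial_tF+v\cdot\nabla_xF=Q(F):=A(F)\big(\M(F)-F\big),\qquad F|_{t=0}=F_0 .
\end{equation}
Here $F(t,x,v)\ge0$, $x\in\T^3=\R^3/\mathbb Z^3$ and $v\in\R^3$. The macroscopic fields are
\[
\rho=\int F\,dv,\quad \rho U=\int vF\,dv,\quad \rho\Theta=\int(v-U)\otimes(v-U)F\,dv,\quad 3T=\operatorname{tr}\Theta .
\]
The temperature tensor, the collision frequency and the Gaussian are
\begin{gather*}
\TT=(1-\nu)T\,Id+\nu\Theta,\qquad A=a\rho T,\qquad a=\frac1{1-\nu},\\
\M(F)=\frac{\rho}{\sqrt{\det(2\pi\TT)}}\exp\Big(-\frac12(v-U)^\top\TT^{-1}(v-U)\Big),
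\end{gather*}
and we set $A=0$, $\M=0$ where $\rho=0$. The admissible range is $-1/2\le\nu<1$ \cite{ALPP}. The value $\nu=0$ gives the BGK model, and the endpoint $\nu=-1/2$ gives the Prandtl number $2/3$ of a monatomic gas. Since $\int Q(F)(1,v,|v|^2)dv=0$, mass, momentum and energy are conserved.

Let $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. Yun \cite{Yun} proved global existence, exponential relaxation and uniform stability for \eqref{ES} when $-1/2<\nu<1$ and $(F_0-\mu)/\sqrt\mu$ is small in $H^N_{x,v}$, $N\ge4$. In this paper we ask how much of this smallness is needed. We show that it can be reduced to weak closeness to $\mu$, and that it cannot be removed.

For the first result, the point is that only $\sup_x\rho T$ has to be controlled. By velocity averaging, the moments of $F$ stay close to those of $\mu$ in $L^1$. Integration along characteristics turns this into a pointwise bound, up to a term that decays in time. The entropy plays no role.

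For the second result, we attach a local Maxwellian to a smooth imploding solution of the Euler equations. If its core has radius $\ell$, then the sound speed is of order $\ell^{1-r}$, the remaining time is of order $\ell^r$, and $A\approx\ell^{5-5r}$. The local Knudsen number $\ell^{4r-5}$ tends to zero if $r>5/4$, so the gas becomes more and more like a fluid. Two difficulties arise. The collision frequency does not grow with $v$, and so cannot balance the cubic growth caused by the variation of the Maxwellian. We deal with this by transferring fast particles to a second unknown with polynomial weights. Also, the implosion may have finitely many unstable directions, which we eliminate by a degree argument.

We now review earlier work. For constant collision frequency, large data are covered by the weighted $L^\infty$ theory of Perthame and Pulvirenti \cite{PP}. Jeong and Park \cite{JP} recently extended it to $\nu=-1/2$. For the frequency in \eqref{ES}, the best large amplitude results known to us assume $F_0\le K\br v^{-q}$, small relative entropy, and the non-vacuum condition
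\begin{equation}\label{NV}
\int_{\R^3}F_0(x-vt,v)\,dv\ge c_0>0\qquad(t\ge0,\ x\in\T^3).
\end{equation}
Duan, Wang and Yang \cite{DWY} obtained global solutions for $-1/2<\nu<1$ and $q>7$, under a further smallness condition on the moments of the free flow and without convergence to equilibrium. Bae, Ko, Lee and Yun \cite{BKLY} removed that condition and proved exponential convergence for $\nu=0$ and $q>10$. Park and Yun \cite{PY} treated the BGK model near vacuum, and observed that the collision frequency makes the relaxation operator Lipschitz there. For large data in a slab, see \cite{CS}.

Smooth Euler implosions were discovered by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}, and their non-radial stability theory was developed in \cite{CGSS}. We use the monatomic profiles of Shao, Wang, Wei and Zhang \cite{SWWZ}. Such profiles were first lifted to a kinetic equation by Bedrossian, Chen, Gualdani, Ji, Vicol and Yang \cite{BCGJVY}, for the Landau equation with very hard potentials. The cutoff Boltzmann equation with very hard potentials was treated in \cite{JSWZZ}. Our blow-up mechanism is the one of these papers. We know of no earlier finite time implosion for a BGK type model. Our splitting of the distribution function is a variant of Caflisch's \cite{Caf}.

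We use the following notation.
\begin{itemize}
\item $D=\partial_t+v\cdot\nabla_x$ and $\br v=(1+|v|^2)^{1/2}$. Repeated spatial indices are summed. $C$ and $c$ denote generic positive constants.
\item $\|F\|_q=\operatorname{ess\,sup}_{x,v}\br v^q|F|$ is the norm of $L^\infty_q$. We write $|F|_1=\int\br v^2|F|dv$ and $\|F\|_{L^1_2}=\int|F|_1dx$.
\item $m[F]=\int(1,v,v\otimes v)F\,dv$.
\item A \emph{solution} on an interval $I$ is a function $0\le F\in C(I;L^1_2)$, with $\|F(t)\|_q$ locally bounded, that satisfies \eqref{ES} integrated along characteristics.
\end{itemize}

\subsection{Main results}
\begin{theorem}\label{thmA}
Let $-1/2\le\nu<1$ and $q>5$. There is $\lambda>0$ such that for every $K>0$ there are $\varepsilon,C>0$ with the following property. Suppose that
\begin{equation}\label{hyp}
F_0\ge0,\qquad\|F_0\|_q\le K,\qquad\|F_0-\mu\|_{H^{-1}(\T^3\times\R^3)}\le\varepsilon .
\end{equation}
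\begin{enumerate}
\item The problem \eqref{ES} has a global solution.
\item Let $\mu_\infty$ be the global Maxwellian with the mass, momentum and energy of $F_0$. Every global solution satisfies
\[
\|F(t)-\mu_\infty\|_q\le Ce^{-\lambda t}.
\]
\item If $q\ge7$, the solution is unique, and any two solutions with data satisfying \eqref{hyp} obey
\[
\sup_{t\ge0}\|F(t)-G(t)\|_{L^1_2}\le C\|F_0-G_0\|_{L^1_2}.
\]
If $5<q<7$, the same holds for data satisfying \eqref{NV}, with $C$ depending also on $c_0$.
\end{enumerate}
\end{theorem}

The condition $q>5$ is exactly what makes the temperature finite on $L^\infty_q$. The data of \cite{Yun} satisfy \eqref{hyp} by Sobolev embedding, although our conclusions are stated in norms suited to the larger class. Data with $\|F_0\|_q\le K$ and small relative entropy also satisfy \eqref{hyp}. So does $F_0=2\mu\,\mathbf 1_{\{\sin2\pi jx_1>0\}}$ for large $j$, which vanishes on half of the torus and has relative entropy $\log2$. Our $\varepsilon$ comes from a compactness argument and is not explicit. We do not know whether uniqueness holds for $5<q<7$ without \eqref{NV}.

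The next theorem shows that the smallness in \eqref{hyp} can be neither dropped nor made independent of $K$.

\begin{theorem}\label{thmB}
Let $-1/2\le\nu<1$. There is $r\in(5/4,3-\sqrt3)$ such that for every $\varepsilon>0$ there are $t_*\in(0,\varepsilon)$ and a smooth solution $F$ of \eqref{ES} on $[0,t_*)$, rapidly decreasing in $v$, with the following properties.
\begin{enumerate}
\item $0<F\le1$, and
\[
\|F_0-\mu\|_{L^1_2}+\int_{\T^3\times\R^3}\Big(F_0\log\frac{F_0}\mu-F_0+\mu\Big)dxdv\le\varepsilon .
\]
\item As $t\uparrow t_*$, the quantities
\[
(t_*-t)^{3(r-1)/r}\rho(t,0)\quad\text{and}\quad(t_*-t)^{2(r-1)/r}T(t,0)
\]
converge to positive limits.
\end{enumerate}
In particular, there is no global solution with datum $F_0$, for any $q>5$.
\end{theorem}

In Section 2 we linearize around $\mu$ and prove linear decay. Section 3 contains estimates on the macroscopic fields and the local theory. Theorem \ref{thmA} is proved in Section 4. In Section 5 we linearize around an imploding Maxwellian, and in Section 6 we prove Theorem \ref{thmB}.

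\section{Linearization}
Let $P$ be the orthogonal projection of $L^2(\mu^{-1}dv)$ onto $\operatorname{span}\{1,v,|v|^2\}\mu$. Let $P'$ be the one onto the traceless quadratic forms times $\mu$. Then $PP'=0$, and both projections extend to all $h$ with $|h|_1<\infty$.

Let a dot denote the derivative at $F$ in the direction $h$, and put $\xi=\TT^{-1/2}(v-U)$. Direct differentiation gives
\begin{equation}\label{diff}
\begin{gathered}
\dot\rho=\int h,\qquad\rho\dot U=\int(v-U)h,\qquad\rho\dot\Theta=\int\big((v-U)\otimes(v-U)-\Theta\big)h,\\
\dot A=\frac a3\int|v-U|^2h,\qquad
\frac{\dot{\mathcal M}_\nu}{\M}=\frac{\dot\rho}\rho+\xi\cdot\TT^{-1/2}\dot U+\frac12(\xi\otimes\xi-Id):\TT^{-1/2}\dot{\mathcal T}_\nu\TT^{-1/2}.
\end{gathered}
\end{equation}
At $F=\mu$ this becomes $\dot{\mathcal M}_\nu=(P+\nu P')h$. As in \cite{Yun}, the linearized operator is therefore
\[
L=a(P+\nu P'-I),\qquad L\le-c(I-P)\quad\text{on }L^2(\mu^{-1}dv).
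\]
In this section $X$ stands for $L^1_2$ or $L^\infty_q$, $q>5$.

\begin{lemma}\label{quad}
If $\|F-\mu\|_q,\|G-\mu\|_q\le\delta$ and $\delta$ is small, then
\[
\|Q(F)-Q(G)-L(F-G)\|_X\le C\delta\|F-G\|_X .
\]
\end{lemma}
\begin{proof}
Near $m[\mu]$, both $A$ and $\M$ are smooth functions of $m[F]$, the latter with values in the Schwartz space. Hence $|\dot Q-Lh|\le C\delta(|h|+\br v^{-q}|h|_1)$ on the segment from $G$ to $F$. Integrate along this segment.
\end{proof}

\subsection{Decay for the linearized equation}
Let $\mathcal S(t)$ be the solution operator of $Df=Lf$.

\begin{proposition}\label{lin}
There is $\lambda>0$ such that $\|\mathcal S(t)f\|_X\le Ce^{-2\lambda t}\|f\|_X$ whenever $\int Pf\,dx=0$.
\end{proposition}
\begin{proof}
(i) \emph{Decay in $L^2(\mu^{-1}dxdv)$.} Consider one Fourier mode, $\partial_tf+i\xi\cdot vf=Lf$ with $\xi\in2\pi\mathbb Z^3$. If $\xi=0$, then $Pf=0$ and $f$ decays exponentially. Let $\xi\ne0$ and $J=\int_0^1\|(I-P)f\|^2dt$. Then
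\[
\|f(0)\|^2-\|f(1)\|^2\ge cJ,\qquad \|f(t)-e^{-it\xi\cdot v}f(0)\|^2\le CJ\quad(0\le t\le1).
\]
With $O_\xi=\int_0^1e^{it\xi\cdot v}Pe^{-it\xi\cdot v}dt$, the second inequality gives
\[
\br{(I-O_\xi)f(0),f(0)}=\int_0^1\|(I-P)e^{-it\xi\cdot v}f(0)\|^2dt\le CJ .
\]
The operator $O_\xi$ is compact and $0\le O_\xi\le I$. It has no eigenvalue $1$, because $e^{-it\xi\cdot v}h$ cannot lie in the range of $P$ for all $t\in[0,1]$ unless $h=0$. Its kernel is that of $P$ multiplied by $\int_0^1e^{it\xi\cdot(v-v')}dt$, so its Hilbert--Schmidt norm tends to $0$ as $|\xi|\to\infty$. Thus $\sup_{\xi\neq0}\|O_\xi\|<1$, and $\|f(1)\|^2\le(1-c)\|f(0)\|^2$ uniformly in $\xi$.

(ii) \emph{Decay in $X$.} We use the factorization method of \cite{GMM}. Put
\[
\mathcal S_0(t)f=e^{-at}f(x-vt,v),\qquad\mathcal K=a(P+\nu P'),\qquad\mathcal G=\mathcal K\mathcal S_0 .
\]
These operators preserve the condition $\int Pf\,dx=0$, and $\mathcal S_0$, $\mathcal G$ decay exponentially on $X$. Let $X_p$ consist of $\mu$ times the polynomials of degree at most $2$ with coefficients in $L^p(\T^3)$. Then $\mathcal K:L^1_2\to X_1$ is bounded.

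On $X_p$, the operator $\mathcal G(t)$ acts by convolution with kernels bounded by
\[
Ce^{-at}\sum_{j\in\mathbb Z^3}t^{-3}e^{-|x+j|^2/4t^2}.
\]
Their $L^{4/3}$ norm is at most $Ce^{-at}(1+t^{-3/4})$. By Young's inequality, each time convolution with $\mathcal G$ lowers $1/p$ by $1/4$ and preserves exponential decay. Duhamel's formula gives
\[
\mathcal S=\sum_{j=0}^2\mathcal S_0*\mathcal G^{*j}+\mathcal S*\mathcal G^{*3}
=\sum_{j=0}^4\mathcal S_0*\mathcal G^{*j}+\mathcal S_0*\mathcal G^{*4}*\mathcal K\mathcal S .
\]
Since $\mathcal G^{*3}$ maps $L^1_2$ into $X_2\subset L^2(\mu^{-1})\subset L^1_2$, the first formula and (i) give decay in $L^1_2$. Since $\mathcal G^{*4}$ maps $X_1$ into $X_\infty\subset L^\infty_q\subset L^1_2$, the second formula then gives decay in $L^\infty_q$.
\end{proof}

\section{Estimates on the macroscopic fields}
\subsection{The temperature tensor}
Let $\theta_1\ge\theta_2\ge\theta_3>0$ be the eigenvalues of $\Theta$, and put
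\[
\theta=\theta_2+\theta_3\le2T,\qquad S=(1+|U|^2+T)^{1/2}.
\]
Part (3) below is due to \cite{PP} for $\nu=0$ and to \cite{JP} for $\nu=-1/2$. Slicing along the longest axis of $\Theta$ is also the method of \cite{JP}.

\begin{lemma}\label{mom}
Let $q>5$, $0\le F(v)\le K\br v^{-q}$ and $\rho>0$. Then
\begin{enumerate}
\item $c\theta\,Id\le\TT\le3T\,Id$ and $\det\TT\ge cT^2\theta$;
\item $\rho\le CKS^{-q}T^{1/2}\theta$;
\item $\M(F)\le CK\br v^{-q}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $\nu\ge0$ we have $\TT\ge(1-\nu)T\,Id$. For $\nu<0$ the eigenvalues of $\TT$ are $(1+2\nu)T+|\nu|(3T-\theta_i)$. The first is at least $\theta/2$, and the other two are at least $T/2$. The upper bound follows from $\operatorname{tr}\TT=3T$.

(2) Write $v=(v_1,v')$ in the eigenbasis of $\Theta$. By Chebyshev's inequality, the cylinder $\{|v_1-U_1|^2\le4\theta_1,\ |v'-U'|^2\le4\theta\}$ carries at least half of the mass. It has volume at most $CT^{1/2}\theta$ and lies in $\{|v-U|\le4\sqrt T\}$. If $T\le1$ or $|U|\ge8\sqrt T$, then $\br v\ge cS$ on it, and (2) follows.

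Otherwise $S\approx\sqrt T$. Let $n(v_1)=\int F\,dv'$. Splitting this integral at the optimal value of $|v'-U'|$ gives $n^2\le CK|v_1|^{-q}\int|v'-U'|^2F\,dv'$. Since $\int v_1^2n\,dv_1\ge\rho T$,
\[
\frac{\rho T}2\le\int_{v_1^2\ge T/2}v_1^2n
\le\Big(\int n^2|v_1|^q\Big)^{\frac12}\Big(\int_{v_1^2\ge T/2}|v_1|^{4-q}\Big)^{\frac12}
\le C(K\rho\theta)^{\frac12}T^{\frac{5-q}4}.
\]
Thus $\rho\le CK\theta T^{(1-q)/2}$, which is (2).

(3) By (1) and (2), $\M\le CKS^{-q}e^{-|v-U|^2/6T}$. Now use $\br v\le CS(1+|v-U|/\sqrt T)$.
\end{proof}

For the BGK model and $q>7$, the next lemma is in \cite{PY}.

\begin{lemma}\label{lip}
Let $0\le F,G\le K\br v^{-q}$. If $q\ge7$, then $|Q(F)-Q(G)|_1\le CK|F-G|_1$. If $5<q<7$ and both densities are at least $c_0>0$, the same holds with $C=C(K,c_0)$.
\end{lemma}
\begin{proof}
We differentiate along the segment from $G$ to $F$, with $h=F-G$. Unless $F=G=0$, the density is positive in its interior, and $Q$ is continuous at a vanishing endpoint because $Q(sF)=s^2Q(F)$. By \eqref{diff} and Lemma \ref{mom}(1),
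\[
|\dot A|\le CS^2|h|_1,\qquad|\dot{\mathcal M}_\nu|\le C\frac{S^2}{\rho\theta}\br\xi^2\M\,|h|_1 .
\]
Moreover $|F|_1+|\br\xi^2\M|_1\le C\rho S^2$ and $A\le CK$. By Lemma \ref{mom}(2),
\[
|\dot Q|_1\le C\big(\rho S^4+\rho TS^4\theta^{-1}+K\big)|h|_1\le CK(1+S^{7-q})|h|_1 .
\]
This settles $q\ge7$. If $\rho\ge c_0$, then $S^{q-3}\le CK/c_0$, again by Lemma \ref{mom}(2).
\end{proof}

\subsection{Local existence}
Put $I(t)=\int_0^t\|A(s)\|_{L^\infty_x}ds$. By Lemma \ref{mom}(3) and Gronwall's inequality, every solution satisfies
\begin{equation}\label{gron}
\|F(t)\|_q\le e^{CI(t)}\|F_0\|_q,\qquad F(t,x,v)\ge e^{-I(t)}F_0(x-vt,v).
\end{equation}

\begin{proposition}\label{local}
Let $q>5$ and $0\le F_0\in L^\infty_q$. Assume $q\ge7$ or \eqref{NV}. Then \eqref{ES} has a unique maximal solution, and it continues as long as $\|F(t)\|_q$ stays bounded.
\end{proposition}
\begin{proof}
Let $\|F_0\|_q\le K$, and let $A_0=CK$ bound $A(F)$ for $\|F\|_q\le2K$. Define $F\mapsto\tilde F$ by
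\[
(D+A_0)\tilde F=(A_0-A(F))F+A(F)\M(F),\qquad \tilde F(0)=F_0 .
\]
On $[0,c/K]$ this map preserves the set $\{e^{-A_0t}F_0(x-vt,v)\le F\le2K\br v^{-q}\}$. By Lemma \ref{lip}, it is a contraction in the norm $\sup_te^{-C't}\|F(t)\|_{L^1_2}$ for large $C'$. By \eqref{gron}, condition \eqref{NV} persists with a smaller constant, so the construction can be iterated. Uniqueness follows from \eqref{gron}, Lemma \ref{lip} and Gronwall's inequality.
\end{proof}

\begin{lemma}\label{comp}
Let $F^j$ be solutions on $[0,t_1]$, uniformly bounded in $L^\infty_q$, $q>5$, and let $F^j(0)\to F_0$ in distributions. Then a subsequence converges weakly-$*$ to a solution $F$ with datum $F_0$, and $m[F^j]\to m[F]$ in $L^1_{t,x}$.
\end{lemma}
\begin{proof}
Both $F^j$ and $DF^j$ are bounded in $L^2$. By the averaging lemma \cite{GLPS}, the averages $\int F^j\phi(v)dv$, $\phi\in C_c^\infty$, are compact in $L^2_{loc}$. Since $q>5$, a subsequence of $m[F^j]$ converges to $m[F]$ boundedly almost everywhere, where $F$ is the weak limit.

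Where $\rho[F]>0$, the tensor $\TT[F]$ is positive definite, so $A(F^j)$ and $\M(F^j)$ converge. Where $\rho[F]=0$, we have $A(F^j)\to0$, while $\M(F^j)$ is bounded by Lemma \ref{mom}(3). Hence $Q(F^j)\rightharpoonup Q(F)$.
\end{proof}

\section{Global existence}
\begin{proposition}\label{small}
There is $\delta_1>0$ such that, if $F_0\ge0$ and $\|F_0-\mu\|_q\le\delta_1$, then \eqref{ES} has a unique global solution, and $\|F(t)-\mu_\infty\|_q\le Ce^{-\lambda t}$. Two such solutions satisfy the estimate in Theorem \ref{thmA}(3).
\end{proposition}
\begin{proof}
For small $\delta_1$, condition \eqref{NV} holds. Let $h=F-G$ be the difference of two solutions that stay within $\delta$ of $\mu$ in $L^\infty_q$. The function $h_\infty=\int Ph(0)dx$ is fixed by $\mathcal S(t)$, and $P$ annihilates $Q(F)-Q(G)-Lh$. By Lemma \ref{quad} and Proposition \ref{lin},
\[
\|h(t)\|_X\le\|h_\infty\|_X+Ce^{-2\lambda t}\|h(0)\|_X+C\delta\int_0^te^{-2\lambda(t-s)}\|h(s)\|_Xds .
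\]
For small $\delta$ we obtain $\|h(t)\|_X\le C\|h(0)\|_X$, with an extra factor $e^{-\lambda t}$ if $h_\infty=0$. The choice $G=\mu$ and the continuity of $\|F(t)-\mu\|_q$ give global existence. The choice $G=\mu_\infty$ gives decay, and $X=L^1_2$ gives stability.
\end{proof}

\begin{proposition}\label{entry}
Given $K$, there are $t_2,K_1,\varepsilon>0$ such that every solution on $[0,t']\subset[0,t_2]$ with datum satisfying \eqref{hyp} obeys $\|F(t)\|_q\le K_1$. If $t'=t_2$, then $\|F(t_2)-\mu\|_q\le\delta_1$.
\end{proposition}
\begin{proof}
We may assume $K\ge1+\|\mu\|_q$. Put $u=|m[F]-m[\mu]|$ and $C_0=2\int|(1,v,v\otimes v)|\br v^{-q}dv$. We claim that for any $t_2>0$ and $\eta\in(0,1]$ there is $\varepsilon>0$ such that
\begin{equation}\label{claim}
u(t,x)\le C_0Ke^{-at}+\eta\qquad(0\le t\le t').
\end{equation}
Note that \eqref{claim} implies $A\le C_1K$ with $C_1=C_1(\nu,q)$. As $I(t)$ is continuous, it suffices to prove the claim under the assumption $I(t')\le2C_1Kt_2$. Then \eqref{gron} gives $\|F(t)\|_q\le K_1=K_1(K,t_2)$.

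If the claim fails, there are such solutions $F^j$ on intervals $[0,t'_j]$ that violate \eqref{claim}, with $F^j(0)\to\mu$ in $H^{-1}$ and $t'_j$ convergent. By Proposition \ref{local}, the only solution with datum $\mu$ is $\mu$. So Lemma \ref{comp} shows that $\|u_j\|_{L^1((0,t_j')\times\T^3)}\to0$. We write the equation as
\[
(D+a)(F-\mu)=(a-A)F+A\M(F)-a\mu .
\]
The right side is bounded by $C(K_1)\br v^{-q}u$. For small $u$ this follows from smoothness in $m[F]$, and otherwise from Lemma \ref{mom}(3). Therefore
\[
u_j(t,x)\le C_0Ke^{-at}+C(K_1)\int_0^t\!\!\int\br v^{2-q}u_j(s,x-v(t-s))\,dvds .
\]
The regions $t-s<\tau$ and $|v|>R$ contribute at most $C(K_1,t_2)(\tau+R^{5-q})$. On the rest, the substitution $y=x-v(t-s)$ gives the bound $C(K_1,\tau,R)\|u_j\|_{L^1}$. So the last term tends to zero uniformly, a contradiction.

Now choose $\eta$ so that $u\le2\eta$ implies $A\ge a/2$ and $|\M(F)-\mu|\le\frac12\delta_1\br v^{-q}$. Choose $t_1$ with $C_0Ke^{-at_1}\le\eta$. For any $t_2>t_1$, \eqref{claim} and \eqref{gron} give
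\[
\|F(t_1)-\mu\|_q\le K_2:=K+Ke^{CC_1Kt_1},
\]
which does not depend on $t_2$. Integrating $(D+A)(F-\mu)=A(\M-\mu)$ from $t_1$ yields
\[
\|F(t_2)-\mu\|_q\le K_2e^{-a(t_2-t_1)/2}+\delta_1/2 .
\]
We fix $t_2$ so that this is at most $\delta_1$, and then take $\varepsilon$ from the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Propositions \ref{small} and \ref{entry} give (2). If $q\ge7$ or \eqref{NV} holds, they give (1) and uniqueness, in view of Proposition \ref{local}. Stability follows from Lemma \ref{lip} on $[0,t_2]$ and from Proposition \ref{small} afterwards. In the remaining case, we take half of the $\varepsilon$ corresponding to $K+1$. We solve \eqref{ES} with the data $F_0+\mu/j$, which satisfy \eqref{NV}, and pass to the limit by Lemma \ref{comp}.
\end{proof}

\section{Linearization around an imploding Maxwellian}
\subsection{The background}
We use the following result, whose proof contains one computer-assisted step. In the notation of its source, $U_*=\mathbf U_E$ and $c_*=S_E/\sqrt{15}$, and \eqref{rep} combines the radial and the angular repulsivity inequalities.

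\begin{theorem}[{\cite[Theorem 1.1]{SWWZ}}]
For a sequence of exponents $r<3-\sqrt3$ converging to $3-\sqrt3$, there is a smooth radial solution $(U_*,c_*)$ on $\R^3$ of
\begin{align*}
(r-1)U_*+(y+U_*)\cdot\nabla U_*+5c_*\nabla c_*&=0,\\
(r-1)c_*+(y+U_*)\cdot\nabla c_*+\tfrac13c_*\operatorname{div}U_*&=0,
\end{align*}
such that $c_*\ge c\br y^{1-r}$, $|\nabla^j(U_*,c_*)|\le C_j\br y^{1-r-j}$ for all $j\geq0$, and, for some $\eta>0$,
\begin{equation}\label{rep}
Id+\nabla U_*\ge\big(\eta+\sqrt{5/3}\,|\nabla c_*|\big)Id .
\end{equation}
\end{theorem}

We fix such a profile with $\omega:=4r-5>0$. Note that $\omega<0.08$ and $r<1.27$. We work on $t_0\le t<0$ and put
\[
\ell=(r|t|)^{1/r},\qquad\ell_0=\ell(t_0),\qquad y=x/\ell,\qquad s=-\log\ell,\qquad ds=\ell^{-r}dt .
\]
The pair $(u,c)=\ell^{1-r}(U_*,c_*)(y)$ solves the Euler equations of a monatomic gas, with velocity $u$, density $c^3$ and temperature $c^2$.

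Identify $\T^3$ with $[-\frac12,\frac12)^3$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $B_1$ and supported in $B_2$, and write $\chi_b=\chi(\cdot/b)$. Fix $b\in(0,1/8)$ and define
\begin{gather*}
\bar u=\chi_b(x)u,\qquad\bar c=\chi_b(x)c+1-\chi_b(x),\\
V=\frac{v-\bar u}{\bar c},\qquad\bar M=\mu(V),\qquad\bar A=a\bar c^5,\qquad\varphi=\bar c^{-3/2}\sqrt{\mu(V)},\qquad\Psi=\bar c^3\varphi .
\end{gather*}
Thus $\bar M=\Psi\varphi$ is the Maxwellian with fields $(\bar c^3,\bar u,\bar c^2)$. Let
\[
p_0=|V|^2/\sqrt{15},\qquad p_j=V_j\ \ (1\le j\le3),\qquad p_4=(|V|^2-5)/\sqrt{10},
\]
and define the isometry $E:\R^5\to L^2_v$ by $Ew=\sum w_ip_i\varphi$. From now on $P=EE^*$, and $P'$ is the orthogonal projection of $L^2_v$ onto the traceless quadratic forms in $V$ times $\varphi$. We put $\Lambda=I-\nu P'\ge cI$. Gaussian integration gives
\[
B_j:=E^*v_jE=\bar u_j+\bar cJ_j,
\]
where the only nonzero entries of $J_j$ are $(J_j)_{0j}=(J_j)_{j0}=\sqrt{5/3}$.

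Let $[x]\le1$ be a periodic function, smooth and positive away from the origin, with $[x]=|x|$ for $|x|\le1/4$. Since $|B_j|\le C[x]^{1-r}$, we can fix $R\ge1$ such that
\begin{equation}\label{out}
\ell^r\big|B_j\partial_j[x]\big|\le[x]/2\qquad\text{whenever }[x]\ge R\ell/2 .
\end{equation}
The local length scale is
\[
d=\chi_{2R}(y)\ell+(1-\chi_{2R}(y))[x].
\]
It satisfies $d\approx\ell+|x|$ and $d\le1$, and $d=\ell$ for $|y|\le2R$.

Three small parameters $\delta$, $\varrho$, $\ell_0$, with $10R\ell_0\le\varrho\le b/2$, will be chosen at the end, in this order. \emph{Constants do not depend on them unless indicated.}

A scalar, vector or operator valued function $G(t,x)$ belongs to $\mathbf S^m$ if
\[
|\partial_t^i\nabla_x^jG|\le C_{ij}d^{m-ri-j}\qquad\text{for all }i,j .
\]
Using the Euler equations to express time derivatives, we find
\[
d\in\mathbf S^1,\qquad\bar u,\bar c\in\mathbf S^{1-r},\qquad\bar c\approx d^{1-r},\qquad\bar A\approx d^{-r-\omega}.
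\]
Let $\mathbf P^m\subset\mathbf S^m$ consist of $\varphi$ times the polynomials in $V$ with coefficients in $\mathbf S^m$. Then $\nabla_x$ maps $\mathbf P^m$ into $\mathbf P^{m-1}$, and $D$ maps it into $\mathbf P^{m-r}$. The function $\Xi=D\log\Psi$ is a cubic polynomial in $V$ with coefficients in $\mathbf S^{-r}$.

\subsection{Analysis of the linearized Euler operator}
We have
\[
E^*(D+\Xi)(Ew)=\partial_tw+B_j\partial_jw+B_0w,\qquad B_0=E^*(DE+\Xi E)\in\mathbf S^{-r}.
\]
For $|x|\le b$ the background is exactly self-similar. There this operator equals $\ell^{-r}(\partial_s-\mathcal L_0)$, where
\[
\mathcal L_0=-(y_j+B_{*j})\partial_{y_j}-B_{*0}(y),\qquad B_{*j}=U_{*j}+c_*J_j,
\]
and $B_{*0}$ is smooth and bounded. For $Z:\R^3\to\R^5$ put
\[
\mathfrak r(Z)=|\nabla Z|^2+\partial_iZ\cdot(\partial_iB_{*j})\partial_jZ .
\]
For a tensor of such functions, we sum over the components.

\begin{lemma}\label{repl}
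If $0\le\Phi\in C_c^\infty(\R^3)$, then
\[
\int\Phi\,\mathfrak r(Z)\,dy\ge\eta\int\Phi|\nabla Z|^2dy-C_\Phi\int_{\operatorname{supp}\Phi}|Z||\nabla Z|\,dy .
\]
\end{lemma}
\begin{proof}
The part of $\mathfrak r$ that contains $c_*$ is $\sqrt{5/3}\,\partial_ic_*(\partial_iZ_0\partial_jZ_j+\partial_jZ_0\partial_iZ_j)$. We have
\[
\partial_iZ_0\partial_jZ_j-\partial_jZ_0\partial_iZ_j=\partial_i(Z_0\partial_jZ_j)-\partial_j(Z_0\partial_iZ_j).
\]
So, up to the stated error, we may replace this part by $2\sqrt{5/3}\,\partial_ic_*\partial_jZ_0\partial_iZ_j$. Its modulus is at most $\sqrt{5/3}\,|\nabla c_*||\nabla Z|^2$, and \eqref{rep} applies.
\end{proof}

Following \cite{CGSS}, we modify $\mathcal L_0$ outside a ball. On the torus $\T_R=(\R/20R\mathbb Z)^3$ let
\[
\mathcal L=\chi_{4R}\mathcal L_0-K_0(1-\chi_{2R}).
\]

\begin{lemma}\label{spec}
For every large $k$ there are $K_0>0$, $\sigma\in(\omega/2,\omega)$ and a finite rank projection $\Pi$ on $H^{k-1}(\T_R;\R^5)$, commuting with $e^{s\mathcal L}$, such that
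\[
\|e^{s(\mathcal L+\sigma)}(I-\Pi)\|+\|e^{-s(\mathcal L+\sigma)}\Pi\|\le Ce^{-cs}\qquad(s\ge0).
\]
\end{lemma}
\begin{proof}
Let $m=k-1$. Being symmetric hyperbolic, $\mathcal L$ generates a strongly continuous group on $H^m$. Integration by parts gives
\[
\br{\nabla^m\mathcal LW,\nabla^mW}=\int\mathfrak q-K_0\int(1-\chi_{2R})|\nabla^mW|^2+O(\|W\|_{H^m}\|W\|_{H^{m-1}}).
\]
Here $\mathfrak q$ is a quadratic form in $\nabla^mW$, bounded independently of $K_0$. On $B_{4R}$ it satisfies $\mathfrak q\le-m\,\mathfrak r(\nabla^{m-1}W)+C_0|\nabla^mW|^2$, with $C_0$ independent of $m$.

Let $m\eta\ge C_0+2$. We apply Lemma \ref{repl} to $\chi_{2R}\mathfrak q$, and absorb $(1-\chi_{2R})\mathfrak q$ by taking $K_0$ large. This gives
\[
\br{\mathcal LW,W}_{H^m}\le-\|W\|_{H^m}^2+C\|W\|^2_{H^{m-1}} .
\]
The last term equals $\br{\mathcal CW,W}_{H^m}$ for a compact operator $\mathcal C$. Hence $\|e^{s(\mathcal L-\mathcal C)}\|\le e^{-s}$, and $e^{s\mathcal L}$ differs from this semigroup by a compact operator.

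By the theory of quasi-compact semigroups \cite[Section V.3]{EN}, the spectrum of $\mathcal L$ in $\{\operatorname{Re}z\ge-1/2\}$ consists of finitely many eigenvalues of finite algebraic multiplicity, and $e^{s\mathcal L}=O(e^{-s/2})$ on the complementary spectral subspace. Choose $\sigma$ so that no eigenvalue has real part $-\sigma$. Let $\Pi$ be the spectral projection for $\{\operatorname{Re}z>-\sigma\}$.
\end{proof}

We fix $k\ge5$ so large that Lemma \ref{spec} holds and $k\eta$ exceeds the constant $C_0'$ in the proof of Proposition \ref{energy}, which depends only on the profile. By density, there is a space $\mathcal V$ of smooth functions on $\T_R$ such that $\Pi:\mathcal V\to\operatorname{Ran}\Pi$ is an isomorphism. We give it the $H^{k-1}$ norm.

\subsection{The perturbed equations}
Put
\[
q_j=4(k+2)(k+1-j),\qquad N_1=k+q_0+2,\qquad\kappa=d^{N_1}\br V^{N_2},
\]
where $N_2>3+6(N_1+r)/\omega$ is an even integer. Then $|\nabla_x^j\kappa|\le Cd^{-j}\kappa$. Moreover, for every $\epsilon>0$,
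\begin{equation}\label{cubic}
d^{-r}\br V^3\le\epsilon(\bar A+\kappa)+C_\epsilon .
\end{equation}
Indeed, if $\br V^3\le d^{-\omega/2}$, the left side is at most $d^{-r-\omega/2}$, while $\bar A\approx d^{-r-\omega}$. Otherwise the left side is at most $\br V^{3+6r/\omega}$, while $\kappa\ge\br V^{N_2-6N_1/\omega}$.

For $F=\bar M+h$, let $n=n[h]=\bar c^{-3}\int(1,V,V\otimes V)h\,dv$. The map $\M$ commutes with the substitution $v\mapsto V$. So there is $n_0>0$ such that, for $|n|\le n_0$,
\[
A(F)=\bar A(1+\alpha(n)),\qquad\M(F)=\bar M+\Psi\big(\mathsf Ln+\mathsf N(n)\big),\qquad 0<\M(F)\le1,
\]
with the following properties.
\begin{itemize}
\item $\alpha$ is smooth, $\alpha(0)=0$ and $|\alpha|\le1/2$.
\item $\mathsf L$ is linear with coefficients in $\mathbf P^0$, and $\mathsf Ln[\Psi f]=(P+\nu P')f$.
\item $\mathsf N(n)=\bar c^{-3/2}\hat{\mathsf N}(n,V)$, where $n\mapsto\hat{\mathsf N}(n,\cdot)$ is smooth with values in the Schwartz space and vanishes to second order at $0$. By the conservation laws, $P\mathsf N=0$.
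\end{itemize}

Let $z=\Psi^{-1}D\bar M\in\mathbf P^{-r}$. The Euler equations say that $Pz=0$ for $|x|\le b$. We define the truncated Chapman--Enskog corrector
\[
f_c=-\chi_\varrho(x)\bar A^{-1}\Lambda^{-1}z\in\mathbf P^\omega,\qquad Pf_c=0 .
\]
We look for a solution of the form
\[
F=\bar M+\Psi(f_c+f)+H,\qquad w=E^*f,\qquad g=(I-P)f .
\]
Substitution shows that $F$ solves \eqref{ES} if
\begin{align}
(D+A)H&=\kappa\Psi f,\label{Heq}\\
(D+\Xi)f+(\kappa+\bar A\Lambda)g&=\Gamma_1+\Gamma_2,\label{feq}
\end{align}
where $A=A(F)$, $n=n[F-\bar M]$, and
\begin{align*}
\Gamma_1&=-(1-\chi_\varrho)z-(D+\Xi)f_c+A\,\mathsf Ln[H]-\kappa Ew,\\
\Gamma_2&=A\,\mathsf N(n)-\bar A\alpha(n)\Lambda(f_c+g).
\end{align*}
Note that $P\Gamma_2=0$.

\begin{lemma}\label{sys}
Let $Y_j=(I-P)v_jE\in\mathbf S^{1-r}$. There are operators $K_1,K_2,K_3\in\mathbf S^{-r}$ such that \eqref{feq} implies the symmetric system
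\begin{align}
&\partial_tw+B_j\partial_jw+B_0w+Y_j^*\partial_jg=K_1g+E^*\Gamma_1,\label{weq}\\
&(D+\Xi+\kappa+\bar A\Lambda)g-(EY_j^*+Y_jE^*)\partial_jg+Y_j\partial_jw\notag\\
&\hspace{4cm}=K_2w+K_3g+(I-P)\Gamma_1+\Gamma_2 .\label{geq}
\end{align}
\end{lemma}
\begin{proof}
We have $v_jE=EB_j+Y_j$. Since $E^*g=0$, we also have $E^*\partial g=-(\partial E)^*g$ for $\partial=\partial_t,\partial_j$. Applying $E^*$ to \eqref{feq} therefore gives \eqref{weq}, with
\[
K_1=(\partial_tE)^*+B_j(\partial_jE)^*-((\Xi+\kappa)E)^* .
\]
Subtract $E$ times \eqref{weq} from \eqref{feq}, and add the identity $-Y_jE^*\partial_jg=Y_j(\partial_jE)^*g$. This gives \eqref{geq}, with $K_2=-(I-P)(DE+\Xi E)$ and $K_3=Y_j(\partial_jE)^*-EK_1$.
\end{proof}

Choose $\zeta_0,\dots,\zeta_4\in C_c^\infty(\R^3)$ with $\int\zeta_ip_j\mu\,dV=\delta_{ij}$. For $W_0\in\mathcal V$ with $\|W_0\|\le1$, we prescribe
\begin{equation}\label{data}
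H(t_0)=0,\qquad f(t_0)=-f_c+\ell_0^\sigma\chi_{2R}(y)\big(W_0(y)\cdot\zeta(V)\big)\varphi .
\end{equation}
Then $w(t_0)=\ell_0^\sigma\chi_{2R}W_0$. For small $\ell_0$ we have $\frac12\bar M\le F(t_0)\le2\bar M$.

The local theory for \eqref{Heq}, \eqref{feq}, \eqref{data} is that of a semilinear transport system. On $[t_0,t_1]$ with $t_1<0$, the function $d$ is bounded below, and $\kappa\approx\br v^{N_2}$ dominates $\Xi$ for large $v$. All derivatives of $\Xi+\kappa$ are $O(\kappa)$. So the explicit propagators of $D$ and $D+\Xi+\kappa$ are bounded on the polynomially weighted spaces $H^j_xL^2_v$ and $H^j_{x,v}$. The other terms are $\kappa\Psi f$, $Af$, $AH$, and smooth Schwartz valued functions of $t$, $x$ and the moments $n[\Psi f]$, $n[H]$.

Picard iteration thus gives a solution with $(f,\br v^{q_k}H)\in H^k_xL^2_v$. It continues as long as this norm stays bounded and $|n|\le n_0/2$. By Moser's inequalities, the estimates for further derivatives and velocity weights are linear in the higher norm. Hence the solution is smooth and rapidly decreasing in $v$, and it depends continuously on $W_0$ in all these norms.

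\section{Finite time blow-up}
\subsection{Weighted norms}
For a function $u(x)$ with values in $\R^l$ or $L^2_v$, let
\[
\|u\|_{[m]}^2=\sum_{j\le k}\int_{\T^3}d^{2j-2m-3}|\nabla^ju|^2dx .
\]
This norm increases with $m$. Cover $\T^3$ with bounded overlap by balls $B(x_i,cd(x_i))$ and rescale each to unit size. The Sobolev and algebra inequalities then give
\begin{equation}\label{alg}
|\nabla^ju|\le Cd^{m-j}\|u\|_{[m]}\quad(j\le k-2),\qquad\|uu'\|_{[m+m']}\le C\|u\|_{[m]}\|u'\|_{[m']} .
\end{equation}
Also $\|Gu\|_{[m+m']}\le C\|u\|_{[m]}$ for $G\in\mathbf S^{m'}$. This remains true for $G=G(t,x,n)$, if all $n$-derivatives of $G$ lie in $\mathbf S^{m'}$ uniformly for $|n|\le n_0$, and $\|n\|_{[0]}\le1$.

With $\Omega=(|v|^2+\bar c^2)^{1/2}$, define
\begin{gather*}
\mathcal E=\|w\|^2_{[\sigma]}+\|g\|^2_{[\sigma]},\qquad\tn H^2=\sum_{j\le k}\|\Omega^{q_j}\nabla_x^jH\|^2_{L^2_{x,v}},\\
\mathcal D=\|w\|^2_{[\sigma+r/2]}+\sum_{j\le k}\int d^{2j-2\sigma-3}(\bar A+\kappa)|\nabla_x^jg|^2dxdv,\\
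\mathcal N(t)=\sup_{[t_0,t]}\big(\mathcal E+\tn H^2\big)+\int_{t_0}^t\mathcal D\,dt' .
\end{gather*}
Then $\mathcal E\approx\|f\|^2_{[\sigma]}$, and $\|f\|^2_{[\sigma+r/2]}+\|g\|^2_{[\sigma+(r+\omega)/2]}\le C\mathcal D$.

Since $r-1>1/4$, we have $d^{-1}\le C\Omega^4$. Also $\br V\le C\Omega$ and $\int\Omega^{-4}dv\le C$. Therefore
\begin{equation}\label{nH}
\|n[H]\|_{[1]}\le C\sum_{j\le k}\|\Omega^{14}\nabla^j_xH\|_{L^2_{x,v}}\le C\tn H .
\end{equation}
Direct integration gives
\begin{equation}\label{fc}
\|f_c\|_{[\sigma]}\le C\varrho^{\omega-\sigma},\qquad\|f_c\|^2_{[\sigma+r/2]}+\|(D+\Xi)f_c\|^2_{[\sigma-r/2]}\le C\beta(t),
\end{equation}
where $\beta(t)=\ell^{2(\omega-\sigma)-r}\ge1$. We write $o(1)$ for quantities that tend to $0$ as $\ell_0\to0$, with $\delta$ and $\varrho$ fixed. Since $\sigma<\omega$,
\[
\int_{t_0}^0\beta\,dt=C\ell_0^{2(\omega-\sigma)}=o(1).
\]
Put $\delta'=\delta+\varrho^{\omega-\sigma}$. If $\mathcal N(t)\le\delta^2$ and $\delta'$ is small, then \eqref{alg}--\eqref{fc} give
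\begin{equation}\label{nsmall}
\|n\|_{[\sigma]}\le C\delta'\le1,\qquad|n|\le C\delta'd^\sigma\le n_0/2 .
\end{equation}
In particular, the solution then continues beyond $t$.

\begin{lemma}\label{force}
If $\mathcal N(t)\le\delta^2$, then
\[
\|\Gamma_1\|^2_{[\sigma-r/2]}\le C_\varrho\beta,\qquad\|\Gamma_2\|^2_{[\sigma-(r+\omega)/2]}\le C\delta'^2(\mathcal D+\beta).
\]
\end{lemma}
\begin{proof}
The first term of $\Gamma_1$ is supported where $d\ge c\varrho$, so its norm is at most $C_\varrho$. The second is covered by \eqref{fc}. The third is bounded by $C\|n[H]\|_{[\sigma+r/2+\omega]}\le C\delta$, because $\sigma+r/2+\omega<1$. The fourth is bounded by $C\delta$, because $\kappa E\in\mathbf S^0$.

Let $Z=(n,f_c,g)$. Then $\Gamma_2$ is $\bar A$ times a quadratic expression in $Z$, so
\[
\|\Gamma_2\|_{[\sigma-(r+\omega)/2]}\le C\|Z\|_{[\omega/2]}\|Z\|_{[\sigma+r/2]}\le C\delta'(\mathcal D+\beta)^{1/2}.
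\]
Here we used $\sigma>\omega/2$.
\end{proof}

\begin{lemma}\label{tail}
If $\mathcal N(t)\le\delta^2$, then $\tn{H(t)}^2\le C|t_0|$.
\end{lemma}
\begin{proof}
Put $h_j=\|\Omega^{q_j}\nabla^jH\|$ and $\tilde h_j=\|\bar A^{1/2}\Omega^{q_j}\nabla^jH\|$, with norms in $L^2_{x,v}$. We apply $\nabla^j$ to \eqref{Heq} and multiply by $\Omega^{2q_j}\nabla^jH$. We have $A\ge\bar A/2$, and
\[
|D\log\Omega|\le\bar c\,|D\bar c|\,\Omega^{-2}\le Cd^{-r}\le\epsilon\bar A+C_\epsilon .
\]
By the choice of $N_1$, $\Omega^{q_0}|\nabla^i(\kappa\Psi)|\le Cd^{k-i}$. Hence $\|\Omega^{q_j}\nabla^j(\kappa\Psi f)\|\le C\|f\|_{[\sigma]}\le C$.

The commutator consists of terms $\nabla^iA\,\nabla^{j-i}H$ with $1\le i\le j$. We claim that
\[
\|\bar A^{-1/2}\Omega^{q_j}\nabla^iA\,\nabla^{j-i}H\|\le C\sum_{l<j}\tilde h_l .
\]
Note that $d^{-k-2}\Omega^{q_j}\le C\Omega^{q_l}$ for $l<j$. If $i\le k-2$, then $|\nabla^iA|\le C\bar Ad^{-i}$ by \eqref{nsmall}, and the claim follows. If $i\ge k-1$, we use $\|d^i\bar A^{-1}\nabla^iA\|_{L^2_x}\le C$ and estimate the other factor in $L^\infty_xL^2_v$. The Sobolev inequality on balls of radius $cd$ costs a factor $d^{-3/2}$ and two derivatives. Since $j-i+2\le3<j$, the claim follows again.

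Altogether,
\[
\frac d{dt}h_j^2+\frac12\tilde h_j^2\le C\sum_{l<j}\tilde h_l^2+Ch_j^2+C .
\]
Sum over $j$ with rapidly decreasing coefficients, and use $H(t_0)=0$.
\end{proof}

\subsection{The energy estimate}
Let $W(s,y)=\ell^{-\sigma}w(t,x)$.

\begin{proposition}\label{energy}
There is a functional $\tilde{\mathcal E}\approx\mathcal E$ such that
\[
\frac d{dt}\tilde{\mathcal E}+c\mathcal D\le C\Big(\mathcal E+\ell^{-r}\|W\|^2_{H^{k-1}(B_{2R})}+\|\Gamma_1\|^2_{[\sigma-r/2]}+\|\Gamma_2\|^2_{[\sigma-(r+\omega)/2]}\Big).
\]
\end{proposition}
\begin{proof}
We first construct a bounded weight that decreases along all acoustic characteristics, in the manner of Alinhac's ghost weight \cite{Ali}. Let $\psi=\psi_0((\ell/[x])^r)\in\mathbf S^0$, where $\psi_0$ is smooth and nondecreasing, is the identity on $[0,R^{-r}]$, and is constant on $[(2/R)^r,\infty)$. By \eqref{out}, as symmetric matrices,
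\begin{equation}\label{ghost}
\partial_t\psi+B_i\partial_i\psi=-\frac{r\psi_0'}{[x]^r}\Big(1+\frac{\ell^rB_i\partial_i[x]}{[x]}\Big)\le-c\,d^{-r}\mathbf 1_{\{|y|\ge R\}} .
\end{equation}
For positive constants $\epsilon_j$ and $\gamma$, set
\[
\Phi_j=\epsilon_jd^{2j-2\sigma-3}e^{\gamma\psi},\qquad\tilde{\mathcal E}=\sum_{j\le k}\int\Phi_j\big(|\nabla^jw|^2+\|\nabla^jg\|_{L^2_v}^2\big)dx .
\]
We differentiate $\tilde{\mathcal E}$ using Lemma \ref{sys}. Since the system is symmetric, one integration by parts removes all derivatives of order $j+1$ from the $j$-th term. We sort what remains into four groups. We write $w_j=d^j|\nabla^jw|$, $g_j=d^j|\nabla^jg|$ and $d\mathfrak m=d^{-2\sigma-3}e^{\gamma\psi}dx$.

(i) \emph{Terms containing $\kappa+\bar A\Lambda$.} Let $G_j=\|(\bar A+\kappa)^{1/2}g_j\|_{L^2_v}$. Since $|\nabla^i\kappa|\le Cd^{-i}\kappa$ and $\|\nabla^i(\bar A\Lambda)\|\le Cd^{-i}\bar A$, these terms are at most
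\[
\sum_j\epsilon_j\int\Big(-cG_j^2+C\sum_{i<j}G_i^2\Big)d\mathfrak m .
\]
We fix $\epsilon_0\gg\dots\gg\epsilon_k$, independently of $\gamma$, so that this is at most $-c\sum_j\int G_j^2d\mathfrak m$.

(ii) \emph{Terms quadratic in $w$.} They equal
\[
\gamma\sum_j\int\Phi_j\nabla^jw\cdot(\partial_t\psi+B_i\partial_i\psi)\nabla^jw\,dx+\int d^{-r}\mathfrak q\,d\mathfrak m,
\]
where $|\mathfrak q|\le C\sum w_j^2$ with $C$ independent of $\gamma$. By \eqref{ghost}, we can fix $\gamma$ so that the first term and the contribution of $(1-\chi_R(y))\mathfrak q$ add up to at most $-\int_{|y|\ge R}d^{-r}\sum w_j^2\,d\mathfrak m$.

On the support of $\chi_R(y)$ we have $d=\ell$ and $\partial_td=-\ell^{-r}d$. There the time derivative of $d^{2k}$ and the commutator $[\nabla^k,B_i]\partial_i$ combine to give
\[
\mathfrak q\le\epsilon_k\big(-2k\,\mathfrak r(\nabla_y^{k-1}w)+C_0'w_k^2\big)+C\sum_{i<k}\sum_{j\le k}w_iw_j ,
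\]
where $\mathfrak r$ is taken in the variable $y$. The constant $C_0'$ accounts for $2\sigma+3\le4$, $\partial_iB_{*i}$ and $B_{*0}$, so it does not depend on $k$. We apply Lemma \ref{repl} with $\Phi=\chi_Re^{\gamma\psi}$, which is a fixed function of $y$. Since $k\eta>C_0'$, Young's inequality bounds the whole group by
\[
-c\|w\|^2_{[\sigma+r/2]}+C\ell^{-r}\|W\|^2_{H^{k-1}(B_{2R})} .
\]

(iii) \emph{The other terms without $\Gamma_1,\Gamma_2$.} Each of them contains $g$. We have $|D\Phi_j|\le Cd^{-r}\br V\Phi_j$ and $|\nabla^i\Xi|\le Cd^{-r-i}\br V^3$, while $Y_i\in\mathbf S^{1-r}$ and $K_i\in\mathbf S^{-r}$. So these terms are bounded by
\[
C\sum_{i,j\le k}\int d^{-r}\Big(w_i\|g_j\|_{L^2_v}+\|\br V^{3/2}g_j\|^2_{L^2_v}\Big)d\mathfrak m .
\]
By Young's inequality and \eqref{cubic}, this is at most $\epsilon\mathcal D+C_\epsilon\mathcal E$ for every $\epsilon>0$.

(iv) \emph{The source terms.} By the Cauchy--Schwarz inequality, they are at most
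\[
C\mathcal D^{1/2}\big(\|\Gamma_1\|_{[\sigma-r/2]}+\|\Gamma_2\|_{[\sigma-(r+\omega)/2]}\big).
\]
Adding the four groups, with $\epsilon$ small, completes the proof.
\end{proof}

\subsection{Choice of the initial data}
On $|y|\le4R$, equation \eqref{weq} reads
\[
\partial_sW=(\mathcal L_0+\sigma)W+h,\qquad h=\ell^{r-\sigma}\big(K_1g-Y_j^*\partial_{x_j}g+E^*\Gamma_1\big).
\]
By scaling,
\begin{equation}\label{hest}
\|h\|^2_{H^{k-1}(B_{4R})}\le C\ell^r\big(\ell^\omega\mathcal D+\|\Gamma_1\|^2_{[\sigma-r/2]}\big).
\end{equation}
Let $s_0=s(t_0)$, and let $\tilde W$ solve
\[
\partial_s\tilde W=(\mathcal L+\sigma)\tilde W+\chi_{2R}h\quad\text{on }\T_R,\qquad\tilde W(s_0)=W_0 .
\]
On $B_{2R}$, the functions $W$ and $\tilde W$ satisfy the same equation with the same data. By \eqref{out}, the matrix $y_j(y_j+B_{*j})$ is positive on $\partial B_{2R}$. The $L^2(B_{2R})$ energy estimate therefore gives $W=\tilde W$ on $B_{2R}$.

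\begin{proposition}\label{boot}
The parameters $\delta,\varrho$ can be fixed so that the following holds for all small $\ell_0$. If $\|W_0\|\le1$, $t_0\le t_1<0$, $\mathcal N(t_1)\le\delta^2$ and $\Pi\tilde W(s(t_1))=0$, then
\[
\|W_0\|\le1/2,\qquad\mathcal N(t_1)\le\delta^2/2 .
\]
\end{proposition}
\begin{proof}
Let $s_1=s(t_1)$. By \eqref{hest} and Lemma \ref{force}, $\int_{s_0}^{s_1}\|\chi_{2R}h\|^2_{H^{k-1}}ds=o(1)$, uniformly in $t_1$ and $W_0$. The terminal condition gives
\[
\Pi\tilde W(s)=-\int_s^{s_1}e^{(s-s')(\mathcal L+\sigma)}\Pi(\chi_{2R}h)(s')\,ds' .
\]
By Lemma \ref{spec}, $\|W_0\|\le C\|\Pi W_0\|=o(1)$. We represent $(I-\Pi)\tilde W$ by the forward Duhamel formula and apply Young's convolution inequality to both parts. This gives
\[
\int_{t_0}^{t_1}\ell^{-r}\|W\|^2_{H^{k-1}(B_{2R})}dt\le\int_{s_0}^{s_1}\|\tilde W\|^2_{H^{k-1}}ds=o(1).
\]
By \eqref{data} and \eqref{fc}, $\mathcal E(t_0)\le C\varrho^{2(\omega-\sigma)}+C\|W_0\|^2$. We integrate Proposition \ref{energy} and use Lemmas \ref{force} and \ref{tail} to get
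\[
\mathcal N(t_1)\le C\varrho^{2(\omega-\sigma)}+C(\delta+\varrho^{\omega-\sigma})^2\delta^2+o(1).
\]
Choose $\delta$, then $\varrho$, and then $\ell_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Fix $t_1\in(t_0,0)$. Let $\mathcal O$ be the set of $(W_0,t)\in\mathcal V\times[t_0,t_1]$ such that $\|W_0\|<1$, the solution exists on $[t_0,t]$, and $\mathcal N(t)<\delta^2$. This set is relatively open, and the map
\[
\mathcal Z(W_0,t)=\Pi\tilde W(s(t))
\]
is continuous on it.

The zero set of $\mathcal Z$ is compact in $\mathcal O$. Indeed, let $(W_0,t)$ be a limit of zeros. By Proposition \ref{boot} and continuous dependence, $\|W_0\|\le1/2$, and $\mathcal N\le\delta^2/2$ at all times before $t$ at which the solution exists. By \eqref{nsmall}, the solution then exists up to and beyond $t$, so $(W_0,t)\in\mathcal O$.

By homotopy invariance, the Brouwer degree of $\mathcal Z(\cdot,t)$ at $0$, on the time slice of $\mathcal O$, does not depend on $t$. At $t=t_0$ the map is the isomorphism $\Pi|_{\mathcal V}$, and $(0,t_0)\in\mathcal O$ by the choice of $\varrho$. So the degree is $\pm1$, and there is $W_0$ with $\|W_0\|\le1/2$ and $\mathcal N(t_1)\le\delta^2/2$.

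Let $t_1\uparrow0$ and take a limit point of these $W_0$. By the same continuity argument, the corresponding solution exists on $[t_0,0)$ and satisfies $\mathcal N\le\delta^2/2$ there.

The function $F=\bar M+\Psi(f_c+f)+H$ solves \eqref{ES}. Along each characteristic it is a convex combination of values of $F(t_0)$ and $\M(F)$, so $0<F\le1$. By \eqref{nsmall},
\[
\rho(t,0)=\ell^{3-3r}c_*(0)^3\big(1+O(\ell^\sigma)\big),\qquad T(t,0)=\ell^{2-2r}c_*(0)^2\big(1+O(\ell^\sigma)\big).
\]
After a shift of time, this is (2) with $t_*=|t_0|$, which is as small as we wish.

Next, $F_0=\mu$ for $|x|\ge2b$, and $F_0\le2\bar M\le1$. For $|x|\le2b$ we have $|\bar u|+\bar c\le C|x|^{1-r}$, with $C$ independent of $b$. So the left side of the inequality in (1) is at most
\[
C\int_{|x|\le2b}\int\br v^2(\bar M+\mu)\,dvdx\le C\int_{|x|\le2b}|x|^{5-5r}dx\le Cb^{8-5r}.
\]
This is at most $\varepsilon$ if $b$ was chosen small at the outset.

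Finally, $F_0$ is bounded below by a positive function of $v$, so it satisfies \eqref{NV}. By Proposition \ref{local}, every solution with datum $F_0$ coincides with $F$ before $t_*$. Since $\|F(t)\|_q\ge c\rho(t,0)\to\infty$, no such solution is global.
\end{proof}

\end{document}
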